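\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Que}{Question}
\newtheorem*{Conv}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Slice knots and characters of arbitrary order]{Twisted Alexander polynomials of slice knots at characters of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Work of Casson--Gordon and Kirk--Livingston shows that the twisted Alexander polynomials of a slice knot factor as norms at suitable characters of prime power order. We remove the condition on the order of the character for the double branched cover, and for every cyclic branched cover whose degree is a power of $2$. We also show that Reidemeister torsion modulo norms, at a character of any order, is invariant under topological homology cobordism of rational homology spheres. Both results come from a lower bound on the Witt index of a twisted intersection form. Tools include real curves of $SU(2)$-representations, the Chern--Simons identity, and Springer's theorem.
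\end{abstract}

\maketitle

\section{Introduction}

The Alexander polynomial of a slice knot has the form $f(t)f(t^{-1})$ \cite{FM}. Kirk and Livingston \cite{KL} proved a twisted version of this statement by identifying twisted Alexander polynomials with discriminants of Casson--Gordon invariants \cite{CG,GL2}. Their theorem is the main practical tool for showing that an algebraically slice knot is not topologically slice \cite{HKL,DG}. It applies to characters of prime power order. This paper addresses the other characters.

Let $K$ be a knot in $S^3$. Let $\Sigma_n$ be its $n$-fold cyclic branched cover, and let $E_n$ be the $n$-fold cyclic cover of its exterior, with the natural surjection $\phi:H_1(E_n)\to\Z$. Let $\chi:H_1(\Sigma_n)\to U(1)$ be a character of order $m>1$, and let $\zeta_m$ be a primitive $m$-th root of unity.

\begin{Def}
The \textit{twisted Alexander polynomial} $\Delta^\chi_K$ is the order of the module $H_1(E_n;\Q(\zeta_m)[t^{\pm1}])$, where the coefficients are twisted by $\chi\cdot t^{\phi}$. The \textit{reduced} polynomial is $\widetilde\Delta^\chi_K=\Delta^\chi_K/(t-1)$. It is a \textit{norm} if it equals $at^jf\bar f$ for some $a\in\Q(\zeta_m)^\times$, $j\in\Z$, and $f\in\Q(\zeta_m)[t^{\pm1}]$. Here the bar conjugates the coefficients and inverts $t$, and we allow $f=0$.
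\end{Def}

Suppose that $K$ is slice and $n$ is a prime power. The theorem of Kirk and Livingston \cite{KL} (see also \cite{HKL,DG}) gives a metabolizer $P$ for the linking form on $H_1(\Sigma_n)$, invariant under the covering group, such that $\widetilde\Delta^\chi_K$ is a norm whenever $\chi|_P=1$ and $m$ is a power of an odd prime. The proof shows that a twisted homology group of a slice disk exterior vanishes, by reducing modulo the prime. No such reduction exists when $m$ has two distinct prime factors, because the $m$-th cyclotomic polynomial then takes the value $1$ at $1$.

For a ribbon knot the condition on $m$ is not needed, since the fundamental group of a ribbon disk exterior is generated by that of its boundary. This difference goes back to Casson and Gordon \cite{CG}, whose obstruction for ribbon 2-bridge knots holds at characters of every order. Friedl \cite{Fr} found other obstructions that are known for ribbon knots but not for slice knots, and pointed out that a gap of this kind is a possible route to disproving the slice-ribbon conjecture. It is therefore natural to ask whether the twisted Fox--Milnor condition holds for slice knots when $m$ is not a prime power.

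Our first main result answers this for the double branched cover.

\begin{Th}\label{slice}
Let $K$ be a topologically slice knot, and let $n$ be a power of $2$. There is an invariant metabolizer $P\subset H_1(\Sigma_n)$ such that $\widetilde\Delta^\chi_K$ is a norm for every non-trivial character $\chi$ of $H_1(\Sigma_n)$ that is trivial on $P$, whatever its order.
\end{Th}

Theorem~\ref{slice} is proved in Section 5.

The same restriction to prime powers occurs in the study of homology cobordism. Signature invariants at prime power characters are topological homology cobordism invariants by work of Gilmer and Livingston \cite{GL1}. Cha \cite{Cha} and Cha and Friedl \cite{CF} proved the invariance of discriminants and of torsion for representations that come from $p$-groups. In the smooth category, gauge theory controls the signature invariants of spherical space forms at other characters too \cite{FS2,Ru}. We show that the torsion needs no condition on the order, even topologically. We write $\tau(Y,\chi)$ for the Reidemeister torsion of $Y$ at $\chi$.

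\begin{Th}\label{cobordism}
Let $W$ be a topological integral homology cobordism between rational homology $3$-spheres $Y_0$ and $Y_1$, and let $\chi$ be a character of $H_1(W)$ of order $m\geq3$. If $Y_0$ and $Y_1$ are acyclic with coefficients twisted by $\chi$, then
$$\tau(Y_0,\chi)=\pm\zeta_m^j\,f\bar f\,\tau(Y_1,\chi)$$
for some $j\in\Z$ and $f\in\Q(\zeta_m)^\times$.
\end{Th}

Theorem~\ref{cobordism} is proved in Section 6.

We do not prove that any twisted homology vanishes. Instead we show that the twisted intersection form is hyperbolic. Signatures cannot decide this, so we have to work over the field of definition of the character and not over $\C$.

Let $(X,A)$ be a finite CW pair, and fix a class $[X]\in H_4(X,A;\Q)$. Let $k\subset\C$ be a subfield closed under complex conjugation. For a character $\theta:\pi_1(X)\to U(1)$ with values in $k$, there is a hermitian form
$$Q_\theta(y,y')=\langle y\cup\bar y',[X]\rangle$$
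on $H^2(X,A;k_\theta)$, which may be degenerate.

\begin{Th}\label{witt}
Suppose that $X$ and $A$ are connected, that $H_1(X,A)$ is finite of odd order, and that $H^2(X,A;\Q)=0$. Suppose that $k$ is countable and not contained in $\R$. Let $\chi:\pi_1(X)\to U(1)$ have values in $k$. Then there is a character $\psi$ of $H_1(X,A)$ with the following properties, where $\theta=\chi\psi^2$ and $k'$ is generated over $k$ by the values of $\psi$.\\
(1) The degree $[k':k]$ is odd.\\
(2) The form $Q_\theta$ on $H^2(X,A;k'_\theta)$ has a totally isotropic subspace of dimension $\dim H^1(X,A;k'_\theta)$.
\end{Th}

Sections 2, 3, and 4 contain the proof of Theorem~\ref{witt}. We deform $\chi$ inside $SU(2)$, and impose enough of the relations of $\pi_1(X)$ to cut out an algebraic curve. This curve has an odd number of real ends at the reducible representations. A component on which all the relations hold has an even number of ends, so there is a branch of odd degree along which some relation fails. The leading term of that failure is an isotropic vector, defined over an odd degree extension. The idea of counting ends at reducibles comes from the gauge theory of Fintushel and Stern \cite{FS1,FS2}. The parity of real branches is the simplest case of a theorem of Sullivan \cite{Su}, and the description of formal deformations by connections follows Goldman and Millson \cite{GM}.

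In Section 7, we check that the new characters carry new information.

\begin{Th}\label{examples}
(1) There is a knot $K$ with $H_1(\Sigma_2)\cong\Z/225$ such that $\widetilde\Delta^\chi_K$ is a norm when $\chi$ has order $3$ or $5$, but not when $\chi$ has order $15$. In particular, $K$ passes the Kirk--Livingston test on $\Sigma_2$ and is not topologically slice.\\
(2) There is a knot $J$ with identically zero signature function such that $S^3_6(J)$ and $L(6,1)$ have the same torsions at the characters of order $2$ and $3$, but are not topologically homology cobordant.
\end{Th}

Our method does not reach covers whose degree is not a power of $2$. For those covers, the group playing the role of $H_1(X,A)$ can have even order, and the parity count is lost.

\begin{Que}
Does Theorem~\ref{slice} hold when $n$ is a power of an odd prime?
\end{Que}

\begin{Conv}
Manifolds are compact, oriented, and topological. Homology has integer coefficients unless other coefficients are shown.
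\end{Conv}

\section{Analyzing the obstruction cocycle}

Until the end of Section 4, we work under the hypotheses of Theorem~\ref{witt}. We replace $(X,A)$ by a homotopy equivalent finite simplicial pair, add a forest to $A$ so that $A$ contains every vertex, and order the vertices. Let $g$ be the number of edges not in $A$. There is nothing to prove if $g=0$, so we assume that $g\geq1$.

We represent $\chi$ by a cocycle that assigns an element of $k\cap U(1)$ to each edge. There are no relative $0$-cochains. Hence
$$\Psi:=\operatorname{Hom}(H_1(X,A),U(1))$$
is the set of $U(1)$-valued $1$-cocycles that are trivial on $A$. It has an odd number of elements. Since $H^1(X,A;\Q)=0$, the coboundary $d$ is injective on $C^1(X,A;\Q)\cong\Q^g$. We fix triangles $\sigma_1,\dots,\sigma_g$ such that
\begin{equation}\label{iso}
C^1(X,A;\Q)\to\Q^g,\qquad \gamma\mapsto\big(d\gamma(\sigma_1),\dots,d\gamma(\sigma_g)\big)
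\end{equation}
is an isomorphism.

For a real number $c\neq0$, let $D_c=\C\oplus\C j$ be the real quaternion algebra with $j^2=-c$ and $jx=\bar xj$. The norm of $x+yj$ is $x\bar x+cy\bar y$, and the elements of norm one in $D_1$ form $SU(2)$. The circle acts by automorphisms
$$\lambda*(x+yj)=x+\lambda yj.$$
Suppose that $u$ assigns an element of norm one in $D_c$, or in the power series ring $D_c[[\eps]]$, to each edge, and that $u=1$ on $A$. For a triangle $\sigma=v_0v_1v_2$, we put
\begin{equation}\label{relator}
w_\sigma=u(v_0v_1)\cdot\big(\chi(v_0v_1)*u(v_1v_2)\big)\cdot u(v_0v_2)^{-1}.
\end{equation}
We say that $u$ is \textit{flat} if $w_\sigma=1$ for all $\sigma$. For example, every $\psi\in\Psi$ is flat. The following lemma describes the first failure of flatness in a deformation of $\psi$.

\begin{Lemma}\label{isotropic}
Let $\psi\in\Psi$ and $\theta=\chi\psi^2$. Suppose that $u$ has values in $D_c[[\eps]]$, that $u\equiv\psi\pmod\eps$, and that for some $n\geq1$,
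$$w_\sigma=1+\eps^n(x_\sigma+y_\sigma j)+O(\eps^{n+1})\quad\text{for all }\sigma.$$
Suppose also that $w_{\sigma_i}$ has real $\C$-component for $i=1,\dots,g$. Then $x=0$, the cochain $y$ is a cocycle in $C^2(X,A;\C_\theta)$, and $Q_\theta(y,y)=0$.
\end{Lemma}

\begin{proof}
Conjugation by $\lambda\in U(1)$ acts on $D_c$ as $\lambda^2*$. So replacing $(u,\chi)$ by $(u\psi^{-1},\theta)$ does not change any $w_\sigma$, and we may assume that $u\equiv1\pmod\eps$.

Let $\mathfrak g=i\R\oplus\C j$ be the Lie algebra of pure quaternions, and let $\langle\ ,\ \rangle$ be the invariant symmetric bilinear form on $\mathfrak g$ given by the norm. Since $w_\sigma$ has norm one, $o_\sigma:=x_\sigma+y_\sigma j$ lies in $\mathfrak g$. Let $\mathfrak g_\theta=i\R\oplus\C_\theta j$ be the corresponding local system.

Let $G$ be the group of elements of norm one in $D_c[\eps]/(\eps^n)$ that are congruent to $1$ modulo $\eps$. This is a contractible nilpotent Lie group. Modulo $\eps^n$, the cochain $u$ is flat, so together with $\theta$ it defines a flat $G\rtimes U(1)$-bundle on $X$. Over $A$ this bundle has a flat reduction to $U(1)$. Since $G$ is contractible, the reduction extends, simplex by simplex, to a piecewise smooth reduction over $X$. In this gauge the flat connection is $d+\omega$, where $d$ is the flat derivative on $\mathfrak g_\theta$ and
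$$\omega=\eps\omega_1+\dots+\eps^{n-1}\omega_{n-1}.$$
Each $\omega_i$ is a piecewise smooth $\mathfrak g_\theta$-valued $1$-form that vanishes on $A$. The holonomy of $\omega$ along an edge $e$ is $u(e)$ modulo $\eps^n$.

Now we stop truncating, and regard $\omega$ as a polynomial in $\eps$. Its curvature is
$$F=d\omega+\tfrac12[\omega\wedge\omega]=\eps^n\Omega+O(\eps^{n+1}).$$
The Bianchi identity gives $d\Omega=0$. The Chern--Simons identity \cite{CS} is
$$\langle F\wedge F\rangle=d\Big(\langle\omega\wedge d\omega\rangle+\tfrac13\langle\omega\wedge[\omega\wedge\omega]\rangle\Big).$$
Taking the coefficient of $\eps^{2n}$, we see that $\langle\Omega\wedge\Omega\rangle$ is the derivative of a form that vanishes on $A$.

Modulo $\eps^{n+1}$, the holonomy of $\omega$ along $e$ is $u(e)+\eps^n\gamma(e)$ for some $\gamma\in C^1(X,A;\mathfrak g_\theta)$. Hence its holonomy around $\partial\sigma$ is $1+\eps^n(o+d\gamma)_\sigma$. By Stokes' theorem, this holonomy is also $1+\eps^n\int_\sigma\Omega$. Therefore $o$ is a cocycle, and its class is the de Rham class of $\Omega$. The de Rham isomorphism for piecewise smooth forms preserves products \cite{Du}, so
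\begin{equation}\label{square}
\langle o\cup o\rangle=0\in H^4(X,A;\R).
\end{equation}

In particular $x$ and $y$ are cocycles. Since $H^2(X,A;\Q)=0$, the cocycle $x$ is a coboundary. Each $x_{\sigma_i}$ is both real and imaginary, and hence is zero. By \eqref{iso}, we get $x=0$. Evaluating \eqref{square} on $[X]$ now gives $c\,Q_\theta(y,y)=0$.
\end{proof}

\section{A branch of odd degree}

In this section we construct a deformation to which Lemma~\ref{isotropic} applies. Let $k_0=k\cap\R$, and write $k=k_0(\iota)$ with $\iota$ purely imaginary.

Write an $SU(2)$-valued cochain as $u(e)=\alpha_e+z_ej$, where $e$ runs over the $g$ edges not in $A$. The circle acts on these cochains by scaling $z\in\C^g$. Its invariants are generated by $\alpha_e$, $\bar\alpha_e$, and the entries of the hermitian matrix $N=z\bar z^T$. So we define an affine variety over $k_0$ by
$$\mathcal R=\{(\alpha,N)\mid N\text{ is hermitian},\ \operatorname{rank}N\leq1,\ \alpha_e\bar\alpha_e+N_{ee}=1\}.$$
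Its coordinates are the components of $\alpha_e$ and $N_{ef}$ in the basis $1,\iota$. At a complex point, $\alpha$ and $\bar\alpha$ are independent, and $N=zz'^T$ for independent vectors $z,z'$. The open set where $N\neq0$ is the quotient of an open subset of $SL_2(\C)^g$ by a free action of $\C^\times$. It is therefore smooth of dimension $3g-1$. The real points of $\mathcal R$ with $N$ positive semidefinite form the compact set $SU(2)^g/U(1)$. At the other real points, $N$ is non-zero and negative semidefinite.

Write $w_\sigma=a_\sigma+b_\sigma j$. Then $a_\sigma$ is a polynomial over $k$ in $\alpha,\bar\alpha,N$. The function $b_\sigma$ has \textit{weight one}, meaning that it is a linear combination of the $z_e$ with such polynomials as coefficients. The multiplication rule
$$(x+yj)(x'+y'j)=(xx'-cy\bar y')+(xy'+y\bar x')j$$
shows that the same formulas compute $w_\sigma$ in any $D_c$, provided that we put $N=cz\bar z^T$.

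Whenever we impose an equation on $\mathcal R$, we also impose its conjugate. If $b$ has weight one, the equation $b=0$ stands for the equations $b\bar z_e=0$, which are polynomial on $\mathcal R$. Let $Z\subset\mathcal R$ be the set defined by $a_\sigma=1$ and $b_\sigma=0$ for all $\sigma$. The points of $Z$ with $N=0$ are exactly the elements of $\Psi$. So $\Psi$ is a finite subvariety defined over $k_0$, and all its points are real.

We will impose only some of the equations of $Z$. First, let
$$h_i=(a_{\sigma_i}-\bar a_{\sigma_i})/\iota,\qquad i=1,\dots,g.$$

\begin{Lemma}\label{local}
Let $\psi\in\Psi$. Near $\psi$, the set $\{h=0\}\subset SU(2)^g$ is a manifold on which $z\in\C^g$ is an equivariant coordinate. In $\mathcal R(\C)$, the point $\psi$ is isolated in $\{h=0,\ N=0\}$, and the $dh_i$ are independent at all nearby points with $N\neq0$.
\end{Lemma}

\begin{proof}
Near $\psi$ we can write $\alpha_e=\psi(e)\exp(i\vartheta_e)\sqrt{1-N_{ee}}$ and use $(\vartheta,N)$ as coordinates. At $\psi$, the derivative of $h$ with respect to $\vartheta$ is a non-zero multiple of \eqref{iso}. The claims follow from the implicit function theorem.
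\end{proof}

Next, for $i=1,\dots,g-1$, let
$$f_i=\sum_\sigma p_{i\sigma}b_\sigma,\qquad \ell_i=\sum_eq_{ie}z_e.$$
Here $p_{i\sigma}=p'_{i\sigma}+\iota p''_{i\sigma}$ and $q_{ie}=q'_{ie}+\iota q''_{ie}$, where the numbers $p',p'',q',q''$ are real and algebraically independent over $k_0$. This choice is possible because $k$ is countable. Let $L_0\subset\R$ be the field that they generate over $k_0$.

The set $\{h=0,\ f=0\}$ contains $Z$ and may have large dimension. We extract a curve from it by perturbing. Let $U\subset\mathcal R$ be the Zariski open set where $N\neq0$ and the $dh_i$ are independent. Let $S^\circ$ be the set of points of $U\times\{\eta\neq0\}\subset\mathcal R\times\mathbb A^1$ that satisfy
\begin{equation}\label{perturbed}
h_1=\dots=h_g=0,\qquad f_i=\eta\,\ell_i\quad(i=1,\dots,g-1).
\end{equation}
On this open set $\eta$, $z$, and $z'$ are non-zero. So if $q',q''$ are treated as variables, the last $g-1$ equations and their conjugates have independent derivatives in these variables. By generic smoothness, for our generic choice of $q$ the equations \eqref{perturbed} are transverse. Hence $S^\circ$ is smooth of pure dimension
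$$(3g-1)+1-g-2(g-1)=2.$$
Let $S$ be the closure of $S^\circ$ in $\mathcal R\times\mathbb A^1$. The divisor of $\eta$ on $S$ is a cycle
$$\sum_C m_C\,C,$$
where each $C\subset\mathcal R$ is a curve, defined and irreducible over $L_0$, on which $h=0$ and $f=0$. We discard the curves that do not meet $\Psi$.

By Lemma~\ref{local}, $N$ is not identically zero on any remaining $C$. So we can choose a positive definite hermitian matrix $(r_{ef})$ over $k$ such that the function
$$r=\sum_{e,f}r_{ef}N_{ef}$$
is not identically zero on any $C$. At a real point of $\mathcal R$, the sign of $r$ is the sign of $N$. In particular $r=0$ at a real point only if $N=0$.

\begin{Def}
Let $\widetilde C$ be the normalization of $C$. We define
$$\deg C=\sum_P[L_0(P):L_0]\operatorname{ord}_P(r),$$
where $P$ runs over the closed points of $\widetilde C$ that lie over $\Psi$.
\end{Def}

\begin{Lemma}\label{odd}
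The integer $\sum_Cm_C\deg C$ is odd.
\end{Lemma}

\begin{proof}
For $\psi\in\Psi$, let $d_\psi$ be the local degree of the map $(\eta,r):S\to\C^2$ at $(\psi,0)$, with $d_\psi=0$ if this point is not on $S$. The point is isolated in its fiber by the choice of $r$. The degree is the intersection multiplicity of the divisors of $\eta$ and $r$. Computing it by restricting $r$ to the divisor of $\eta$ \cite[Ch.~2]{Fu} gives
$$\sum_{\psi\in\Psi}d_\psi=\sum_Cm_C\deg C.$$
Since $|\Psi|$ is odd, it is enough to show that every $d_\psi$ is odd.

Choose a small generic real value $(\eta_1,r_1)$ with $r_1>0$. It has $d_\psi$ preimages near $(\psi,0)$. They lie in $S^\circ$, and they are transverse solutions of \eqref{perturbed} together with $\eta=\eta_1$ and $r=r_1$. The non-real preimages come in conjugate pairs.

By Lemma~\ref{local}, the real points near $\psi$ with $h=0$ and $r=r_1$ form a copy of $S^{2g-1}/U(1)=\C P^{g-1}$. The functions $f_i-\eta_1\ell_i$ have weight one, so they define a smooth section of $\mathcal O(1)^{\oplus(g-1)}$ over it. The real preimages are exactly the zeros of this section, and these zeros are transverse. The bundle has Euler number $1$, so there is an odd number of them.
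\end{proof}

\begin{Lemma}\label{even}
If $C\subset Z$, then $\deg C$ is even.
\end{Lemma}

\begin{proof}
We extend scalars from $L_0$ to $\R$. The non-real points of $\widetilde C$ over $\Psi$ come in conjugate pairs and contribute an even number to $\deg C$. A real zero of $r$ on $\widetilde C$ lies over a point of $Z$ with $N=0$, and hence over $\Psi$. Therefore $\deg C$ has the same parity as the number of points of the $1$-manifold $\widetilde C(\R)$ at which $r$ changes sign.

These are the boundary points of the closure of $\{r>0\}$ in $\widetilde C(\R)$. This closure is a compact $1$-manifold, because $\widetilde C\to\mathcal R$ is finite and $\{r\geq0\}\subset\mathcal R(\R)$ is compact. So it has an even number of boundary points.
\end{proof}

\begin{Cor}\label{vector}
There exist an odd degree extension $F_0\subset\R$ of $L_0$ and an element $\psi\in\Psi$ with values in $F=F_0(\iota)$, together with a non-zero cocycle $y\in C^2(X,A;F_\theta)$ for $\theta=\chi\psi^2$, such that
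$$Q_\theta(y,y)=0\quad\text{and}\quad\sum_\sigma p_{i\sigma}y_\sigma=0\quad(i=1,\dots,g-1).$$
\end{Cor}

\begin{proof}
By Lemma~\ref{odd}, some $C$ has odd degree. By Lemma~\ref{even}, this $C$ is not contained in $Z$. Some closed point $P$ of $\widetilde C$ over $\Psi$ has a residue field $F_0$ of odd degree over $L_0$. A real polynomial of odd degree has a real root, so we may embed $F_0$ in $\R$ over $L_0$.

The completed local ring at $P$ is $F_0[[\eps]]$. This gives a point $(\alpha,N)$ of $\mathcal R$ with entries in $F[[\eps]]$, which reduces to some $\psi\in\Psi$ modulo $\eps$. The local ring injects into its completion. Hence this point has $N\neq0$ and does not lie in $Z$.

Since $N$ is hermitian of rank one, we have $N=\kappa\,v\bar v^T$, where $v\in F[[\eps]]^g$ has a unit entry and $0\neq\kappa\in\eps F_0[[\eps]]$. After substituting $\eps^2$ for $\eps$, we can write $\kappa=c\,s^2$ with $c\in F_0^\times$ and $s\in\eps F_0[[\eps]]$. Put $z=sv$, so that $N=cz\bar z^T$. Then
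$$u(e)=\alpha_e+z_ej\in D_c[[\eps]]$$
has norm one, and $u\equiv\psi\pmod\eps$. It satisfies $h=0$ and $f=0$, and it is not flat.

Let $n$ be the largest integer such that all $w_\sigma\equiv1\pmod{\eps^n}$, and let $x_\sigma+y_\sigma j$ be the coefficient of $\eps^n$ in $w_\sigma$. Since $h=0$, Lemma~\ref{isotropic} applies. It shows that $x=0$, so $y\neq0$, and that $y$ is a cocycle with $Q_\theta(y,y)=0$. The entries of $y$ lie in $F$. The coefficient of $\eps^n$ in $f_i=0$ is the equation $\sum_\sigma p_{i\sigma}y_\sigma=0$.
\end{proof}

\section{Proof of Theorem~\ref{witt}}

Corollary~\ref{vector} provides one isotropic vector in a generic subspace. In this section we turn it into a large isotropic subspace. We use Springer's theorem \cite[Ch.~VII]{Lam}, which says that a quadratic form with a non-trivial zero over an odd degree extension has a non-trivial zero over the ground field.

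\begin{Lemma}\label{generic}
Let $k'=k'_0(\iota)$ be a quadratic extension of fields of characteristic zero, with $\iota^2\in k'_0$. Let $Q$ be a hermitian form on a subspace $E\subset(k')^M$. Let $p=p'+\iota p''$ be a $(g-1)\times M$ matrix, where the entries of $p',p''$ are among a finite set $T$ of indeterminates. Suppose that for some odd degree extension $F_0$ of $k'_0(T)$, there is a non-zero $y\in E\otimes_{k'_0}F_0$ with $py=0$ and $Q(y,y)=0$. Then $E$ has a totally isotropic subspace of dimension $g$.
\end{Lemma}

\begin{proof}
The function $y\mapsto Q(y,y)$ is a quadratic form over $k'_0(T)$ on the kernel of $p$. By Springer's theorem, we may assume that $F_0=k'_0(T)$. Clearing denominators, we may assume that $y$ is polynomial in $T$.

Let $k''_0$ be any field extension of $k'_0$. We can substitute arbitrary elements of $k''_0$ for the indeterminates, one at a time. Before setting $T_1=a$, we divide $y$ by the largest possible power of $T_1-a$, so that $y$ stays non-zero. It follows that every $k''_0(\iota)$-subspace of $E\otimes k''_0$ of codimension at most $g-1$ contains a non-zero isotropic vector.

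Write $E$ as the orthogonal sum of its radical, $l$ hyperbolic planes, and an anisotropic space $E_{\rm an}$. The radical and one isotropic line from each plane span a totally isotropic subspace. Call its dimension $\nu$. Take $k''_0=k'_0(x_1,\dots,x_l)$ with new indeterminates $x_i$, and choose a vector of square $x_i$ in the $i$-th hyperbolic plane. These vectors and $E_{\rm an}$ span a subspace of codimension $\nu$, with the form
$$E_{\rm an}\perp\langle x_1\rangle\perp\dots\perp\langle x_l\rangle.$$
This form is anisotropic by induction on $l$. Indeed, on polynomial vectors the non-zero values of the last summand have odd degree in $x_l$, while those of the sum of the others have even degree. Hence $\nu\geq g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{witt}]
Take $F_0$, $\psi$, $\theta$, and $y$ from Corollary~\ref{vector}. Let $k'$ be generated over $k$ by the values of $\psi$, and let $k'_0=k'\cap\R$. Let $T$ be the set of numbers $p',p'',q',q''$. Since $k'_0$ is algebraic over $k_0$, the set $T$ is algebraically independent over $k'_0$. We have
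$$L_0=k_0(T)\subset k'_0(T)\subset F_0.$$
Therefore $[k':k]=[k'_0(T):k_0(T)]$ and $[F_0:k'_0(T)]$ are both odd. This proves (1).

Apply Lemma~\ref{generic} to the space $E$ of cocycles in $C^2(X,A;k'_\theta)$. It gives a totally isotropic subspace of dimension $g$. Since $C^0(X,A;k'_\theta)=0$ and $\dim C^1(X,A;k'_\theta)=g$, the coboundaries form a subspace of $E$ of dimension $g-\dim H^1(X,A;k'_\theta)$. So the image of the isotropic subspace in $H^2(X,A;k'_\theta)$ has dimension at least $\dim H^1(X,A;k'_\theta)$. This proves (2).
\end{proof}

\section{Slice knots}

In this section we prove Theorem~\ref{slice}. We first pass from isotropic subspaces to torsion. A compact topological $4$-manifold and its boundary have the homotopy type of a finite CW pair, so Theorem~\ref{witt} applies to them.

\begin{Lemma}\label{torsion}
Let $V$ be a connected $4$-manifold with non-empty boundary and Euler characteristic $0$. Let $\theta$ be a unitary character with values in a field $k\subset\C$ closed under conjugation, and suppose that $H_*(\partial V;k_\theta)=0$. If $H^2(V,\partial V;k_\theta)$ has a totally isotropic subspace of dimension $\dim H^1(V,\partial V;k_\theta)$, then
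$$\tau(\partial V,\theta)=\pm\theta(\gamma)f\bar f$$
for some $\gamma\in\pi_1(V)$ and $f\in k^\times$.
\end{Lemma}

\begin{proof}
Let $b_i=\dim H^i(V,\partial V;k_\theta)$. Since the boundary is acyclic, Poincar\'e duality shows that $Q_\theta$ is non-degenerate and that $b_i=b_{4-i}$. Since $b_0=0$ and the Euler characteristic is $0$, we get $b_2=2b_1$. Hence $Q_\theta$ is hyperbolic, and its determinant has the form $\pm f\bar f$. By a theorem of Cha and Friedl \cite[Th.~2.4]{CF}, which allows $\partial V$ to be disconnected, $\tau(\partial V,\theta)$ equals the determinant of the twisted intersection form up to a factor $\pm\theta(\gamma)f\bar f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slice}]
Fix a locally flat slice disk. Let $W$ be the $n$-fold cyclic cover of $B^4$ branched along it, and let $V\subset W$ be the cover of its exterior. Then $\partial V$ is $E_n$ with a solid torus attached, and the core of the solid torus is a lifted meridian. The map $\phi$ extends over $V$.

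We recall the standard facts from \cite{CG}. Since $n$ is a power of $2$, the manifolds $V$, $W$, and $\Sigma_n$ have the $\Z/2$-homology of a circle, a point, and $S^3$ respectively. Also
$$P:=\ker\big(H_1(\Sigma_n)\to H_1(W)\big)$$
is an invariant metabolizer. By duality, $H_1(V,\partial V)\cong H^3(V)$ is finite of odd order, and $H^2(V,\partial V;\Q)\cong H_2(V;\Q)=0$. So $(V,\partial V)$ satisfies the hypotheses of Theorem~\ref{witt}.

Let $\chi$ be trivial on $P$ and have order $m>1$. Then $m$ is odd. We may assume that $\Delta^\chi_K\neq0$. We can extend $\chi$ to a character $\tilde\chi$ of $H_1(W)$ whose order $m'$ has the same prime factors as $m$. Then $[\Q(\zeta_{m'}):\Q(\zeta_m)]=m'/m$ is odd.

Identify $t$ with a transcendental element of $U(1)$, and apply Theorem~\ref{witt} to the character $\tilde\chi t^\phi$ and the field $\Q(\zeta_{m'})(t)$. We obtain a character $\theta=\tilde\chi\psi^2t^\phi$ and a field $k'=F(t)$, where $F$ is a cyclotomic field of odd degree $d$ over $\Q(\zeta_m)$. Since $\psi$ is trivial on $\partial V$, the restriction of $\theta$ to $\partial V$ is $\chi t^\phi$.

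Write $\doteq$ for equality up to a non-zero constant and a power of $t$. Since $\Delta^\chi_K\neq0$ and $\chi$ is non-trivial, $E_n$ is acyclic over $k'$ and has torsion $\doteq\Delta^\chi_K$ \cite{KL}. The solid torus is acyclic with torsion $(t-1)^{-1}$. So $\partial V$ is acyclic, and its torsion is $\doteq D:=\widetilde\Delta^\chi_K$. Lemma~\ref{torsion} gives
$$D\doteq f\bar f\quad\text{for some }f\in F(t).$$

It remains to descend to $\Q(\zeta_m)$. The last equation implies that $\bar D\doteq D$. Let $f_1$ be the field norm of $f$ from $F(t)$ to $\Q(\zeta_m)(t)$. The field norm commutes with the bar, so $D^d\doteq f_1\bar f_1$. We also have $D^{d-1}\doteq(D\bar D)^{(d-1)/2}$. Hence
$$D\doteq f_2\bar f_2,\quad\text{where }f_2=f_1/D^{(d-1)/2}\in\Q(\zeta_m)(t).$$
Thus every self-conjugate prime of $\Q(\zeta_m)[t^{\pm1}]$ occurs in $D$ with even exponent, and conjugate primes occur with equal exponents. The only prime that could have negative exponent is $t-1$. Its exponent is even and at least $-1$, so it is non-negative. Therefore $D$ is a Laurent polynomial, and it is a norm.
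\end{proof}

\section{Homology cobordisms}

In this section we prove Theorem~\ref{cobordism}. The boundary of a cobordism is disconnected, so Theorem~\ref{witt} does not apply directly. We cap off one end with a space that is invisible in the relevant degrees.

\begin{proof}[Proof of Theorem~\ref{cobordism}]
Let $k=\Q(\zeta_m)$, which is not real because $m\geq3$. Let $B$ be a $7$-dimensional lens space with fundamental group $\Z/m$, and let $Y_1\to B$ be a map that realizes $\chi$. Let $X$ be the union of $W$ and the mapping cylinder of this map, and let $A=Y_0$. The character $\chi$ extends over $X$, and $\chi$ induces an isomorphism $H_1(X)\cong\Z/m$. Hence $H_1(X,A)=0$.

By excision, the pair $(X,A\sqcup B)$ has the homology and cohomology of $(W,\partial W)$. We have $H^*(B;k_\chi)=0$, and $H_i(B;\Q)=0$ for $1\leq i\leq6$. The exact sequences of the triple $(X,A\sqcup B,A)$ give
$$H^*(X,A;k_\chi)\cong H^*(W,\partial W;k_\chi),\qquad H^2(X,A;\Q)\cong H^2(W,\partial W;\Q)=0,$$
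and they show that the fundamental class of $W$ comes from a class $[X]\in H_4(X,A;\Q)$. By naturality of the cup product, the first isomorphism identifies the two hermitian forms.

Now apply Theorem~\ref{witt}. The character $\psi$ must be trivial, so $k'=k$ and $\theta=\chi$. Lemma~\ref{torsion} applied to $W$ gives
$$\tau(Y_0,\chi)\,\tau(Y_1,\chi)=\pm\zeta_m^jf\bar f.$$
Applied to $Y_1\times[0,1]$, which is acyclic, the same lemma shows that $\tau(Y_1,\chi)^2$ also has this form. Dividing one equation by the other proves the theorem.
\end{proof}

\section{Examples}

In this section we prove Theorem~\ref{examples}. Both parts use the following standard computation \cite{Tu}. Suppose that we replace a solid torus by the exterior of a knot $J$, so that the longitude of $J$ replaces the meridian of the solid torus. If a character takes the value $\lambda\neq1$ on the core, then its torsion is multiplied by $\Delta_J(\lambda)$.

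\begin{proof}[Proof of statement (1) of Theorem~\ref{examples}]
Let $R=8_{20}\#8_9$. This knot is ribbon and fibered, and its double branched cover has first homology $\Z/9\oplus\Z/25$. Let $u$ and $v$ generate the two summands. The group is cyclic of order $225$, so it has a unique metabolizer. The characters that are trivial on it are those of order dividing $15$. For each non-trivial such $\chi$, the polynomial $\widetilde\Delta^\chi_R$ is a norm by Theorem~\ref{slice}. It is non-zero because $R$ is fibered.

For each $a\in\{0,u,v,u+v\}$, choose a curve $\eta_a$ in $S^3\setminus R$ that has linking number $2$ with $R$ and whose two lifts to the double branched cover represent $a$ and $-a$. After crossing changes among these four curves, we may assume that they form an unlink in $S^3$. Let $K$ be the satellite knot obtained by replacing a neighborhood of each $\eta_a$ by the exterior of $J=8_3$, which has $\Delta_J=4t^2-9t+4$. This does not change the homology of the double branched cover, and
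\begin{equation}\label{satellite}
\widetilde\Delta^\chi_K\doteq\widetilde\Delta^\chi_R\cdot\prod_a\Delta_J\big(\chi(a)t\big)\,\Delta_J\big(\chi(a)^{-1}t\big).
\end{equation}
Each factor in the product is self-conjugate up to a unit.

If $\chi$ has order $3$ or $5$, then $\chi(v)=1$ or $\chi(u)=1$. The factors of the product then occur in equal pairs, so $\widetilde\Delta^\chi_K$ is a norm.

If $\chi$ has order $15$, then $\zeta=\chi(u+v)$ is a primitive $15$-th root of unity. The polynomial $\Delta_J(\zeta t)$ is irreducible over $\Q(\zeta_{15})$, because $\Delta_J$ has discriminant $17$ and $17$ is unramified in that field. The roots of $\Delta_J$ are positive real numbers, so $\Delta_J(\zeta t)$ is coprime to the other seven factors of the product. It occurs in the non-zero norm $\widetilde\Delta^\chi_R$ with even exponent. Hence it occurs in \eqref{satellite} with odd exponent, and $\widetilde\Delta^\chi_K$ is not a norm. By Theorem~\ref{slice}, $K$ is not topologically slice.
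\end{proof}

\begin{Rem}
The signature function of $8_3$ is identically zero. By Litherland's satellite formula \cite{Li}, the knots $K$ and $R$ have the same Casson--Gordon signatures on the double branched cover.
\end{Rem}

\begin{proof}[Proof of statement (2) of Theorem~\ref{examples}]
Put $s=t-2+t^{-1}$. Every symmetric integer Laurent polynomial with value $1$ at $t=1$ is an Alexander polynomial, so there is a knot $J$ with
$$\Delta_J(t)=1-7s(s+3)^2(s+4).$$
On the unit circle we have $-4\leq s\leq0$, so $\Delta_J\geq1$ there. Hence the signature function of $J$ is identically zero. At roots of unity of order $2$, $3$, and $6$, the value of $s$ is $-4$, $-3$, and $-1$, and the value of $\Delta_J$ is $1$, $1$, and $85$ respectively.

At a character that sends the meridian to $\lambda\neq1$, the torsion of $S^3_6(J)$ is $\Delta_J(\lambda)(\lambda-1)^{-2}$, and the torsion of $L(6,1)$ is $(\lambda-1)^{-2}$. These agree when $\lambda$ has order $2$ or $3$. When $\lambda$ has order $6$, the number $\lambda-1$ is itself a sixth root of unity. So if the two manifolds were homology cobordant, Theorem~\ref{cobordism} would give $85=\pm\zeta_6^jf\bar f$ for some $f\in\Q(\zeta_6)$. Comparing absolute values, we would get $85=f\bar f$. This is impossible, because $5$ is inert in $\Q(\zeta_6)$ and divides $85$ exactly once.
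\end{proof}

\end{document}
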